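\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}[1]{\overline{#1}}
\DeclareMathOperator{\fix}{Fix}

\begin{document}

\title{Short Proofs for the Iteration of Compositions\\ of Firmly Nonexpansive Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the asymptotic regularity and convergence theorems of Ariza-Ruiz, L\'opez-Acedo and Nicolae for inexact compositions of firmly nonexpansive mappings in geodesic spaces. Their hardest case, two mappings of a CAT$(0)$ space that need not share a fixed point, is reduced to one inequality for the composition and the fact that a bounded convex sequence cannot increase. The same inequality improves the known exponential rate of asymptotic regularity to a quadratic one, which is the optimal order.
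\end{abstract}

\section{Introduction}

Alternating projections and alternating resolvents both consist in applying firmly nonexpansive mappings in turn. In linear spaces such iterations are well understood. The mappings, as defined by Bruck~\cite{Bru73}, belong in the uniformly convex case to the class of strongly nonexpansive mappings of Bruck and Reich~\cite{BruRei77}, and this class is stable under composition. For two resolvents in a Hilbert space, a detailed account is given by Bauschke, Combettes and Reich~\cite{BauComRei05}.

Ariza-Ruiz, L\'opez-Acedo and Nicolae~\cite{AriLopNic15} developed the corresponding theory in geodesic spaces, with summable errors allowed at each step. They proved asymptotic regularity and $\Delta$-convergence in two situations. The first is that of finitely many firmly nonexpansive mappings of a $p$-uniformly convex space with a common fixed point \cite[Theorems 3.1 and 4.1]{AriLopNic15}. The second is that of two mappings $T_1,T_2$ of a CAT$(0)$ space with a property called $(P_2)$, where only the composition $S=T_2\circ T_1$ is required to have a fixed point \cite[Theorems 3.6 and 4.4]{AriLopNic15}. The second situation is the delicate one: Lytchak and Petrunin~\cite{LytPet22} showed that the analogous statement fails for three projections. Energy arguments are available for two resolvents~\cite{Ban14} and two projections~\cite{LytPet22}, but a general mapping with $(P_2)$ comes with no energy to decrease.

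We know of two proofs for this second situation. The original one first shows that the distances between iterates $k$ steps apart converge, for every $k$. It then assumes that the first limit is positive and computes all the others by an induction in which quotients of distances and error terms are carried along. Kohlenbach, L\'opez-Acedo and Nicolae~\cite{KohLopNic17} gave a finitary version. They prove a two-index estimate with coefficients $k2^k$ for exact orbits, combine it with a metastability bound for monotone sequences, and treat errors by a separate comparison argument. The resulting rate is exponential in $1/\eps$. It was later transferred to convex combinations by Sipo\c s~\cite{Sip18}.

Our purpose is to show that these steps can be dropped. For all points $x,y$, the composition satisfies
\begin{equation}\label{eq:key}
2d(Sx,Sy)\le d(x,Sy)+d(Sx,y).
\end{equation}
Along any bounded orbit whose errors tend to zero, this says that $k\mapsto\limsup_n d(x_n,x_{n+k})$ is convex. Being bounded, nonnegative and zero at $k=0$, it vanishes at $k=1$, and that is asymptotic regularity. No distances have to be shown to converge, and the errors need not be summable.

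The ingredients have precedents. The idea of adding two instances of $(P_2)$ and studying $k$-step distances is from~\cite{AriLopNic15}. For two points of one exact orbit, \eqref{eq:key} occurs inside the proof of \cite[Theorem 3.1]{KohLopNic17}, where one of its terms is then estimated by the triangle inequality, so that the convexity is lost. Inequalities of the shape \eqref{eq:key}, and the asymptotic regularity of exact orbits under them, were studied by Suzuki~\cite{Suz14} in Banach spaces and, in squared form, by Kohsaka~\cite{Kohs18} in Hadamard spaces. What we add is the use of \eqref{eq:key} as a property of the composition at arbitrary points, the short argument just described, and the rate that follows.

Section~\ref{sec:reg} contains the asymptotic regularity theorems for both situations, together with a quadratic rate for the second. Section~\ref{sec:conv} deduces both convergence theorems from one standard lemma. The four theorems of~\cite{AriLopNic15} named above are obtained in full, and no result of that paper is used. The only geometric fact we quote is Reshetnyak's quadrilateral inequality.

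\section{Preliminaries}

\subsection{Geodesic Spaces}

In a geodesic space $(X,d)$ we write $(1-t)x\oplus ty$ for the point at distance $t\,d(x,y)$ from $x$ on a geodesic from $x$ to $y$. Let $1<p<\infty$ and $c>0$. Following~\cite{NaoSil11}, $X$ is \emph{$p$-uniformly convex} with parameter $c$ if
\begin{equation}\label{eq:puc}
d(z,(1-t)x\oplus ty)^p\le(1-t)d(z,x)^p+t\,d(z,y)^p-\frac c2\,t(1-t)d(x,y)^p
\end{equation}
for all $x,y,z\in X$ and $t\in[0,1]$. The case $p=c=2$ defines CAT$(0)$ spaces. A subset is \emph{boundedly compact} if each bounded sequence in it has a convergent subsequence.

For two points $a,b$ of a CAT$(0)$ space put
\[
h_{a,b}(z):=\tfrac12\big(d(z,b)^2-d(z,a)^2\big).
\]
Reshetnyak's inequality (see \cite[Lemma 2.1]{LanPavSch00}) states that
\begin{equation}\label{eq:resh}
h_{a,b}(z)-h_{a,b}(w)\le d(a,b)\,d(z,w)\qquad\text{for all }z,w\in X.
\end{equation}
The left side is the quasi-inner product of Berg and Nikolaev~\cite{BerNik08}.

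Let $(x_n)$ be a bounded sequence in a complete $p$-uniformly convex space. The function $\varphi(z):=\limsup_n d(z,x_n)^p$ is continuous, and \eqref{eq:puc} with $t=1/2$ gives
\[
\frac c8\,d(y,z)^p\le\frac{\varphi(y)+\varphi(z)}2-\inf\varphi .
\]
Thus minimizing sequences are Cauchy and $\varphi$ has exactly one minimizer, the \emph{asymptotic center} of $(x_n)$. When all subsequences have the same asymptotic center $u$, the sequence is said to \emph{$\Delta$-converge} to $u$ \cite{Lim76}.

We shall use the following familiar fact.

\begin{lemma}\label{lem:seq}
If $a_n,e_n\ge0$, $\sum_n e_n<\infty$ and $a_{n+1}\le a_n+e_n$ for all $n$, then $(a_n)$ converges.
\end{lemma}
\begin{proof}
The sequence $a_n+\sum_{j\ge n}e_j$ is nonnegative and nonincreasing, and the tails tend to $0$.
\end{proof}

\subsection{Mappings of Firmly Nonexpansive Type}

The first notion below comes from~\cite{AriLeuLop14} and the other two from~\cite{AriLopNic15}.

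\begin{definition}
A self-mapping $T$ of a $p$-uniformly convex space is \emph{firmly nonexpansive} if
\[
d(Tx,Ty)\le d\big((1-\lambda)x\oplus\lambda Tx,(1-\lambda)y\oplus\lambda Ty\big)
\]
for all $x,y$ and $0\le\lambda<1$. A self-mapping $T$ of a metric space has \emph{property $(P_1)$} if $\fix(T)\ne\emptyset$ and, for some $l,\beta>0$,
\begin{equation}\tag{$P_1$}\label{P1}
\beta\,d(x,Tx)^l\le d(x,u)^l-d(Tx,u)^l\qquad\text{for all }x\in X,\ u\in\fix(T).
\end{equation}
It has \emph{property $(P_2)$} if
\begin{equation}\tag{$P_2$}\label{P2}
2d(Tx,Ty)^2\le d(x,Ty)^2+d(y,Tx)^2-d(x,Tx)^2-d(y,Ty)^2\qquad\text{for all }x,y\in X.
\end{equation}
\end{definition}

Taking $\lambda=0$ shows that a firmly nonexpansive $T$ is nonexpansive. If $Tu=u$, then $\lambda=1/2$ and \eqref{eq:puc} give
\[
d(Tx,u)^p\le d\big(\tfrac12x\oplus\tfrac12Tx,u\big)^p\le\tfrac12d(x,u)^p+\tfrac12d(Tx,u)^p-\tfrac c8\,d(x,Tx)^p .
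\]
So a firmly nonexpansive mapping with a fixed point has \eqref{P1}, with $l=p$ and $\beta=c/4$.

In a CAT$(0)$ space, \eqref{P2} reads $d(Tx,Ty)^2\le h_{Tx,Ty}(x)-h_{Tx,Ty}(y)$. By \eqref{eq:resh} the right side is at most $d(Tx,Ty)\,d(x,y)$, so mappings with \eqref{P2} are nonexpansive. The main examples are projections onto closed convex sets and resolvents of convex functions in complete CAT$(0)$ spaces.

\section{Asymptotic Regularity}\label{sec:reg}

A sequence $(x_n)$ is \emph{asymptotically regular} if $d(x_n,x_{n+1})\to0$. We begin with mappings $T_1,\dots,T_r$ that share a fixed point. Put $\m n:=(n\bmod r)+1$ and consider any sequence such that
\begin{equation}\tag{$A_1$}\label{A1}
d(x_{n+1},T_{\m n}x_n)\le\eps_n\quad(n\in\N),\qquad\sum_n\eps_n<\infty .
\end{equation}
In~\cite{AriLopNic15} the inequalities \eqref{P1} are summed, which requires an estimate for the errors inside $l$-th powers. It is enough to pass to the limit.

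\begin{theorem}\label{thm:reg1}
Let $T_1,\dots,T_r$ be self-mappings of a metric space with property \eqref{P1} and with $F:=\bigcap_i\fix(T_i)\ne\emptyset$. If $(x_n)$ satisfies \eqref{A1}, then $(d(x_n,u))$ converges for each $u\in F$, and $(x_n)$ is asymptotically regular.
\end{theorem}
\begin{proof}
Let $u\in F$. By \eqref{P1},
\[
d(x_{n+1},u)-\eps_n\le d(T_{\m n}x_n,u)\le d(x_n,u).
\]
By Lemma~\ref{lem:seq}, $d(x_n,u)$ has a limit, and then $d(T_{\m n}x_n,u)$ has the same limit. Applying \eqref{P1} along each of the $r$ residue classes of $n$ gives $d(x_n,T_{\m n}x_n)\to0$. Hence $d(x_n,x_{n+1})\to0$.
\end{proof}

We turn to two mappings that need not share a fixed point. For the rest of this section, $X$ is a CAT$(0)$ space, not necessarily complete, $T_1,T_2:X\to X$ have property \eqref{P2}, and $S:=T_2\circ T_1$.

\begin{lemma}\label{lem:key}
For all $x,y\in X$ we have $2d(Sx,Sy)\le d(x,Sy)+d(Sx,y)$.
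\end{lemma}
\begin{proof}
Put $a=T_1x$, $b=T_1y$ and $h=h_{a,b}$. Property \eqref{P2}, for $T_1$ at $x,y$ and for $T_2$ at $a,b$, says precisely that
\[
d(a,b)^2\le h(x)-h(y),\qquad d(Sx,Sy)^2\le h(Sx)-h(Sy).
\]
We add these, pair the terms crosswise, and use \eqref{eq:resh}:
\begin{align*}
2d(a,b)\,d(Sx,Sy)\le d(a,b)^2+d(Sx,Sy)^2&\le\big[h(x)-h(Sy)\big]+\big[h(Sx)-h(y)\big]\\
&\le d(a,b)\big(d(x,Sy)+d(Sx,y)\big).
\end{align*}
If $a\ne b$, divide by $d(a,b)$. If $a=b$, then $Sx=Sy$ and there is nothing to prove.
\end{proof}

The alternating iteration with errors consists of sequences $(x_n)$ and $(y_n)$ such that
\begin{equation}\tag{$A_2$}\label{A2}
d(y_n,T_1x_n)\le\eps_n,\quad d(x_{n+1},T_2y_n)\le\delta_n\quad(n\in\N),\qquad\sum_n(\eps_n+\delta_n)<\infty .
\end{equation}
As $T_1$ and $T_2$ are nonexpansive, every $z\in X$ satisfies
\begin{equation}\label{eq:half}
d(y_n,T_1z)\le d(x_n,z)+\eps_n,\qquad d(x_{n+1},T_2z)\le d(y_n,z)+\delta_n,
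\end{equation}
and therefore
\begin{equation}\label{eq:full}
d(x_{n+1},Sz)\le d(x_n,z)+\eps_n+\delta_n .
\end{equation}
By \eqref{eq:half}, if one of the two sequences is bounded, so is the other. By \eqref{eq:full} and Lemma~\ref{lem:seq}, $(d(x_n,u))$ converges for every $u\in\fix(S)$. In particular both sequences are bounded when $\fix(S)\neq\emptyset$.

\begin{theorem}\label{thm:reg2}
Every bounded sequence $(x_n)$ in $X$ with $d(x_{n+1},Sx_n)\to0$ is asymptotically regular. In particular, sequences $(x_n)$ and $(y_n)$ satisfying \eqref{A2} are asymptotically regular if one of them is bounded, and hence if $\fix(S)\ne\emptyset$.
\end{theorem}
\begin{proof}
Put $e_n:=d(x_{n+1},Sx_n)$ and $\xi_k:=\limsup_nd(x_n,x_{n+k})$. For $k\ge1$, Lemma~\ref{lem:key} at the points $x_n$ and $x_{n+k}$ gives
\[
2d(x_{n+1},x_{n+k+1})\le d(x_n,x_{n+k+1})+d(x_{n+1},x_{n+k})+3(e_n+e_{n+k}).
\]
Taking upper limits, we get $2\xi_k\le\xi_{k+1}+\xi_{k-1}$. So $(\xi_k)$ is convex with $\xi_0=0$, whence $\xi_k\ge k\xi_1$. Since $(\xi_k)$ is bounded, $\xi_1=0$.

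Under \eqref{A2}, taking $z=x_n$ in \eqref{eq:full} gives $e_n\le\eps_n+\delta_n\to0$. Moreover $d(y_n,y_{n+1})\le d(x_n,x_{n+1})+\eps_n+\eps_{n+1}$.
\end{proof}

This completes the proof of asymptotic regularity. The remainder of the section is not needed for the convergence theorems.

\begin{remark}
For an exact orbit $x_n=S^nx_0$ and $u\in\fix(S)$, one can even avoid $k$-step distances and work with three consecutive iterates. The nonincreasing sequences $d(x_n,u)$ and $d(x_n,x_{n+1})$ have limits $\rho$ and $\xi$. Lemma~\ref{lem:key} gives $2d(x_{n+1},x_{n+2})\le d(x_n,x_{n+2})$. So, by \eqref{eq:puc}, the midpoint $m_n$ of $x_n$ and $x_{n+2}$ satisfies
\[
d(z,m_n)^2\le\tfrac12d(z,x_n)^2+\tfrac12d(z,x_{n+2})^2-d(x_{n+1},x_{n+2})^2\qquad(z\in X).
\]
The choice $z=x_{n+1}$ shows that $d(x_{n+1},m_n)\to0$, so $d(u,m_n)\to\rho$. The choice $z=u$ then gives $\rho^2\le\rho^2-\xi^2$, that is, $\xi=0$.
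\end{remark}

A quantitative form of Theorem~\ref{thm:reg2} was asked for in \cite[Section 5]{AriLopNic15}, and an exponential one was given in~\cite{KohLopNic17}. We obtain a quadratic one by comparing \eqref{eq:key} with Pascal's rule. Combinatorial estimates of this kind have been used before for iterates; see~\cite{Suz14} and, for averaged mappings, \cite{ComSotVai14}.

\begin{theorem}\label{thm:rate}
Let $x_n=S^nx_0$ and $y_n=T_1x_n$, and suppose that $d(x_0,x_j)\le b$ for all $j$. (If $u\in\fix(S)$, one may take $b=2d(x_0,u)$.) Then, for $n\ge1$,
\[
d(y_n,y_{n+1})\le d(x_n,x_{n+1})\le\frac b{4^n}\binom{2n}n\le\frac b{\sqrt{\pi n}} .
\]
Thus both distances are at most $\eps$ once $n\ge b^2/(\pi\eps^2)$.
\end{theorem}
\begin{proof}
For $0\le i\le j$ with $j\ge1$, set
\[
w(i,j):=2^{1-i-j}\sum_{l=i}^{j-1}\binom{i+j-1}{l}.
\]
Then $w(0,j)=1$ and $w(j,j)=0$. For $1\le i<j$, Pascal's rule and Lemma~\ref{lem:key} give, respectively,
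\[
2w(i,j)=w(i-1,j)+w(i,j-1),\qquad 2d(x_i,x_j)\le d(x_{i-1},x_j)+d(x_i,x_{j-1}).
\]
Induction on $i+j$ yields $d(x_i,x_j)\le b\,w(i,j)$. Finally $w(n,n+1)=4^{-n}\binom{2n}n$, which is at most $(\pi n)^{-1/2}$ by Wallis' inequality. The bound for $(y_n)$ holds because $T_1$ is nonexpansive.
\end{proof}

\begin{remark}
The rate passes to \eqref{A2} by the comparison used in~\cite{KohLopNic17}. Let $u\in\fix(S)$ and $E_m:=\sum_{j\ge m}(\eps_j+\delta_j)$. By \eqref{eq:full}, $d(x_{m+n},S^nx_m)\le E_m$ and $d(x_m,u)\le d(x_0,u)+E_0$. Hence, for $m\ge0$ and $n\ge1$,
\[
d(x_{m+n},x_{m+n+1})\le2E_m+\frac{2(d(x_0,u)+E_0)}{\sqrt{\pi n}} .
\]
\end{remark}

\begin{example}\label{ex:sharp}
The planar rotation example for the proximal point algorithm (see~\cite{GuYan20}) shows that the order $n^{-1/2}$ is optimal. In $X=\mathbb C$, let $T_1$ be the identity and $T_2z=\cos\theta\,e^{i\theta}z$, where $0<\theta<\pi/2$. Both satisfy \eqref{P2} with equality. For $x_0=1$ and $u=0$ we have $d(x_n,x_{n+1})=\sin\theta\cos^n\theta$. Given $n\ge1$, the choice $\sin^2\theta=1/(n+1)$ makes this at least $1/\sqrt{e(n+1)}$.
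\end{example}

\section{Convergence Results}\label{sec:conv}

The step from asymptotic regularity to convergence is Opial's argument~\cite{Opi67}, phrased with asymptotic centers as in~\cite{AriLopNic15}. We state it once, for both iterations.

\begin{lemma}\label{lem:opial}
Let $\mathcal T$ be a family of nonexpansive self-mappings of a complete $p$-uniformly convex space, and let $F$ be their common fixed point set. Let $(x_n)$ be bounded, with $d(x_n,Tx_n)\to0$ for all $T\in\mathcal T$. Then $F\ne\emptyset$. If, moreover, $(d(x_n,q))$ converges for all $q\in F$, then $(x_n)$ $\Delta$-converges to some $u\in F$. In that case $x_n\to u$ provided that $(Tx_n)$ has a convergent subsequence for some $T\in\mathcal T$.
\end{lemma}
\begin{proof}
Let $z$ be the asymptotic center of a subsequence $(x_{n_k})$. For $T\in\mathcal T$,
\[
\limsup_kd(x_{n_k},Tz)=\limsup_kd(Tx_{n_k},Tz)\le\limsup_kd(x_{n_k},z),
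\]
so $Tz=z$ by uniqueness of the center. Thus $z\in F$, and in particular the center $u$ of the whole sequence lies in $F$. Under the additional hypothesis,
\[
\lim_kd(x_{n_k},u)=\lim_nd(x_n,u)\le\lim_nd(x_n,z)=\lim_kd(x_{n_k},z),
\]
so $z=u$. Finally, if $(Tx_{n_k})$ converges, so does $(x_{n_k})$, and its limit is its center $u$. The convergent sequence $(d(x_n,u))$ then has limit $0$.
\end{proof}

\begin{theorem}\label{thm:conv1}
Let $T_1,\dots,T_r$ be firmly nonexpansive self-mappings of a complete $p$-uniformly convex space $X$, with $F:=\bigcap_i\fix(T_i)\ne\emptyset$. Every sequence $(x_n)$ satisfying \eqref{A1} $\Delta$-converges to a point of $F$. The convergence is strong if some $T_i(X)$ is boundedly compact.
\end{theorem}
\begin{proof}
The mappings are nonexpansive and have \eqref{P1}. By Theorem~\ref{thm:reg1}, $(x_n)$ is asymptotically regular and $(d(x_n,q))$ converges for every $q\in F$. In particular $(x_n)$ is bounded. Fix $i$, and for each $n$ choose $j$ with $n\le j<n+r$ and $\m j=i$. Then
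\[
d(x_n,T_ix_n)\le d(x_n,x_{j+1})+\eps_j+d(x_j,x_n)\longrightarrow0 .
\]
Now apply Lemma~\ref{lem:opial}, noting that $(T_ix_n)$ is a bounded sequence in $T_i(X)$.
\end{proof}

\begin{theorem}\label{thm:conv2}
Let $T_1,T_2$ be self-mappings of a complete CAT$(0)$ space $X$ with property \eqref{P2}, let $S=T_2\circ T_1$, and let $(x_n)$ and $(y_n)$ satisfy \eqref{A2}.
\begin{itemize}
\item[(i)] If $S$ has no fixed point, neither sequence is bounded.
\item[(ii)] Otherwise $(x_n)$ $\Delta$-converges to some $u\in\fix(S)$ and $(y_n)$ $\Delta$-converges to $T_1u$. Both converge strongly if $T_1(X)$ or $T_2(X)$ is boundedly compact.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that one of the sequences is bounded, so that both are. Theorem~\ref{thm:reg2} gives
\[
d(x_n,Sx_n)\le d(x_n,x_{n+1})+\eps_n+\delta_n\to0,
\]
and $\fix(S)\ne\emptyset$ by Lemma~\ref{lem:opial}. This proves (i).

If $\fix(S)\ne\emptyset$, then $(d(x_n,q))$ converges for every $q\in\fix(S)$, by \eqref{eq:full} and Lemma~\ref{lem:seq}. So $(x_n)$ is bounded, the display above holds, and Lemma~\ref{lem:opial} shows that $(x_n)$ $\Delta$-converges to some $u\in\fix(S)$. The sequences $(y_n)$ and $(x_{n+1})$ satisfy \eqref{A2} with $T_1$ and $T_2$ interchanged, and $T_1u\in\fix(T_1\circ T_2)$. Hence $(y_n)$ also has a $\Delta$-limit $v$. By \eqref{eq:half} and the minimality of $u$,
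\[
\limsup_nd(y_n,T_1u)\le\limsup_nd(x_n,u)\le\limsup_nd(x_n,T_2v)\le\limsup_nd(y_n,v),
\]
so $v=T_1u$.

If $T_1(X)$ or $T_2(X)$ is boundedly compact, then $(T_1x_n)$ or $(Sx_n)$ has a convergent subsequence. As $T_2$ is continuous, $(Sx_n)$ has one in both cases. Lemma~\ref{lem:opial} gives $x_n\to u$, and \eqref{eq:half} gives $y_n\to T_1u$.
\end{proof}

The convergence results of~\cite{AriLopNic15} for cyclic projections, alternating resolvents and best approximation pairs in CAT$(0)$ spaces are applications of these two theorems.

\section{Perspectives}

For two projections, $\sum_nd(x_n,x_{n+1})^2$ is finite along every exact orbit, so that $d(x_n,x_{n+1})=o(n^{-1/2})$ \cite{LytPet22}. We do not know whether this series converges for two arbitrary mappings with \eqref{P2} whose composition has a fixed point. Example~\ref{ex:sharp} does not exclude it, since the mapping there depends on $n$. One may also ask for the best constant $C$ in $d(x_n,x_{n+1})\le C\,d(x_0,u)/\sqrt n$. Theorem~\ref{thm:rate} and Example~\ref{ex:sharp} place it between $1/\sqrt e$ and $2/\sqrt\pi$.

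\section{Conclusions}

The asymptotic regularity of two alternating mappings with \eqref{P2} in a CAT$(0)$ space follows from inequality \eqref{eq:key} and the convexity of one real sequence. The argument needs only boundedness and errors tending to zero, and the same inequality gives a rate of optimal order. With a direct passage to the limit in the case of a common fixed point, this yields the convergence theorems of~\cite{AriLopNic15} in their original generality.

\end{document}
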